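# Optimal search for gravitational wave bursts of given time-frequency area

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the best sensitivity that an all-sky search can guarantee for unmodeled gravitational wave bursts in Gaussian noise, and construct a search that attains it. Consider bursts of time-frequency area at most $A$, observed in $m$ independent signal streams, with false alarm probability $e^{-L}$ per burst duration. As $L\to\infty$, the least signal-to-noise ratio at which all of them can be detected is asymptotic to

$$\rho_*=\min_{0<a\le1}\frac{\sqrt{mA\Psi(a)}+\sqrt{mA\Psi(a)+2aL}}{a},\qquad \Psi(a)=(1-a)\ln(1-a)+a-\tfrac12a^2 .$$

One search reaches this limit for all $A$ at once. It also has an explicit efficiency guarantee for every waveform at finite $L$. For $A\gtrsim L$, every excess-power or chirplet bank of subexponential size is strictly less sensitive. For $A\gg L$ the new search guarantees at least 24% more volume than any such bank. The results are analytical, and no detector data are analyzed.

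## 1. Introduction

A burst search must detect signals whose waveforms are unknown, but its sensitivity is normally measured on waveforms chosen in advance. The search of LIGO's third science run (S3) [1] covered 100–1100 Hz and reached a root-sum-square strain of $h_{\rm rss}\sim10^{-20}\,{\rm Hz}^{-1/2}$. The evidence for its generality came from 58 simulated waveforms with time-frequency areas between 1 and 100. Later searches use coherent network statistics [2] and much quieter instruments. The search of the first part of the fourth observing run (O4a) [3] still measures its sensitivity on representative sine-Gaussians, Gaussian pulses and white-noise bursts. Such measurements do not establish what is detected among *all* waveforms of a given area, or whether another search could do better.

The closest theoretical result is that of Anderson, Brady, Creighton and Flanagan [4]. They showed that excess power is optimal when the signal is confined to a known time-frequency window. For an unknown window they scan a bank of windows. Quadratic statistics derived from other signal priors appear in [5, 6]. Sine-Gaussian banks [7] and chirplets [8, 9] target bursts of minimal area and superpositions of them. Cai and Yuan [10] give detection rates, up to constants, for short segments of unknown shape.

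Two of our ingredients are classical. Hermite functions are the natural basis for an elliptical time-frequency region [11]. Minimax tests over a fixed ellipsoid of signals are tapered quadratic statistics with a Gaussian least favorable prior [12, 13], and such tests have also been studied at small error probabilities [14]. Our taper for a single template is an instance of that method.

In this paper we show that a finite bank of such ellipsoids covers all bursts of a given area, with a mismatch that depends only on their first two moments. This yields a guarantee for every waveform (Theorem 1), the optimal sensitivity in closed form (Theorem 2), and strict improvements over excess-power banks and wavelet pixel searches (Theorems 3 and 4). We know of no earlier result giving this optimum.

The improvement is in sensitivity at a fixed noise level. We do not lower the observational limits of [3], and we do not treat non-Gaussian noise transients.

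## 2. Search Pipeline Overview

The search has three stages. First, the whitened detector data are aligned and combined for each point of a grid of network responses. Second, they are expanded in chirped Hermite functions attached to each ellipse of a time-frequency template bank. Third, the mode energies are summed with weights that fall linearly to zero, and the sum is compared with a threshold.

The linear weights are what make a waveform-independent guarantee possible. They bound the recovered energy from below by an expression involving only the first and second moments of the burst. Thresholds are fixed analytically, so the search needs no tuning on simulated signals.

## 3. Data and Signal Selection

We assume stationary Gaussian noise with known spectra, independent between detectors. The analysis band has width $B$ in Hz and central angular frequency $\omega_c$. After whitening, the positive-frequency data in this band are

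$$x=Vu+\zeta .$$

Here $\zeta$ is circular complex white noise, with $\mathbb E|\langle f,\zeta\rangle|^2=\|f\|^2$ for $f$ in the band. The burst $u(t)\in\mathbb C^m$ is band-limited. The response is the isometry

$$V=\mathrm{diag}\big(e^{-i(\omega-\omega_c)d_j}\big)\,O,$$

where the delays $d_j$ are bounded and $O$ is a constant matrix with $m$ orthonormal columns. The real whitened signal is $2\,\mathrm{Re}(Vu)$. The network signal-to-noise ratio (SNR) is $\rho=\sqrt2\,\|u\|$.

This model covers two standard cases:

- **Two sites with arbitrary spectra, as in S3.** Co-located, aligned detectors are merged by inverse-noise weighting. Then $m=2$, $O=1$, and there is one unknown delay.
- **Any network with proportional spectra.** Then $m=2$ and the columns of $O$ span the weighted antenna vectors. For linearly polarized bursts one may take $m=1$.

For the lower bounds we assume that the antenna matrix has rank $m$ in some direction, so that every $u$ comes from a gravitational wave.

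For fixed waveform and direction, $\rho$ is proportional to $h_{\rm rss}$. In particular, a narrow-band linearly polarized burst has $\rho^2=2h_{\rm rss}^2\sum_jF_j^2/S_j$, with antenna factors $F_j$ and one-sided noise spectra $S_j$.

Fix $0<\epsilon\le\frac12$. Choose $M$ responses such that every $V$ is within $\epsilon$ of one of them in operator norm. The responses have finitely many bounded parameters, so $M$ is polynomial in $1/\epsilon$. For two sites with light travel time $d_{\max}$, we can take $M=\lceil\pi Bd_{\max}/\epsilon\rceil$.

Put $p=-i\,d/dt$ and $\langle X\rangle=\langle u,Xu\rangle/\|u\|^2$. Let $\bar t,\bar\omega$ be the means of $t,p$, let $\Delta^2,\Omega^2$ be their variances, and let $\Sigma$ be their symmetrized covariance. The *area* of the burst is

$$A_u=2\sqrt{\Delta^2\Omega^2-\Sigma^2},\qquad 1\le A_u\le2\Delta\Omega\le2\pi B\Delta. \tag{1}$$

The first inequality is the Robertson–Schrödinger uncertainty relation. The last uses $\Omega\le\pi B$. As in [1], a minimal-uncertainty waveform has unit area. A linear frequency sweep leaves $A_u$ unchanged.

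Fix a maximum duration $\tau\ge1/B$. Let $\mathcal S(A)$ be the set of bursts with $\Delta\le\tau$ and $A_u\le A$, at any time and from any direction.

A *search* is any rule that produces alarm times. We require its long-run mean alarm rate in noise to be at most $R<1/\tau$, and we set

$$L=\ln\frac1{R\tau}.$$

A burst is *detected* if an alarm falls within $\tau$ of $\bar t$. The *sensitivity* $\rho_{50}(A)$ is the infimum of the $\rho$ such that every burst in $\mathcal S(A)$ with SNR at least $\rho$ is detected with probability at least $\frac12$. The guaranteed volume scales as $\rho_{50}^{-3}$.

## 4. Event Generation

### 4.1 Template Generation

A template has a center $(t_0,\omega_0)$, a width $\sigma$ and a sweep rate $c$. It defines the operator

$$H=\frac{(t-t_0)^2}{\sigma^2}+\sigma^2\big[p-\omega_0-c(t-t_0)\big]^2 .$$

This is a harmonic oscillator with eigenvalues $2k+1$, each repeated in the $m$ streams. Its eigenfunctions are

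$$\varphi_k(t)=\sigma^{-1/2}h_k\!\left(\frac{t-t_0}{\sigma}\right)e^{i\omega_0t+ic(t-t_0)^2/2},$$

where $h_k$ are the Hermite functions.

Put $c_u=\Sigma/\Delta^2$. The variance of $p-ct$ is $A_u^2/(4\Delta^2)+\Delta^2(c-c_u)^2$. Therefore every waveform satisfies the exact identity

$$\langle H\rangle=\frac{\Delta^2}{\sigma^2}+\frac{\sigma^2A_u^2}{4\Delta^2}+\sigma^2\Delta^2(c-c_u)^2+\frac{(\bar t-t_0)^2}{\sigma^2}+\sigma^2\big[\bar\omega-\omega_0-c(\bar t-t_0)\big]^2. \tag{2}$$

In particular,

$$A_u\le\langle H\rangle,\qquad \Delta^2+(\bar t-t_0)^2\le\sigma^2\langle H\rangle. \tag{3}$$

Fix a spacing $0<\delta\le\frac12$. The bank has levels $A_i=e^{i\delta^2}$ for $1\le i\le J$, where $J=\lceil\delta^{-2}\ln(2\pi B\tau)\rceil$. At level $i$, take all durations $D=\tau e^{-j\delta}$, $j\ge0$, for which $X=2\pi BD/A_i\ge e^{-1/2}$. For each $D$, set $\sigma^2=2D^2/A_i$ and take

- $t_0\in2\delta D\,\mathbb Z$;
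- $c=l\,\delta A_i/D^2$, for integers $|l|\le0.65X/\delta+\frac12$;
- $\omega_0=\omega_c+l'\,\delta A_i/D$, for integers $|l'|\le X/(2\delta)+0.65X+\frac34$.

**Lemma 1.** *Level $i$ has at most $N_i=310B^2\tau/(\delta^4A_i^2)$ templates per unit time. If $\Delta\le\tau$ and $i$ is the first level with $A_i\ge A_u$, then some template of that level has $|t_0-\bar t|\le\tau$ and*

$$\langle H\rangle\le\hat A_i:=e^{5\delta^2/2}A_i .$$

*Proof.* Since $X/\delta\ge1.213$, there are at most $3X/\delta$ values of $l$ and $4X/\delta$ values of $l'$. Each $D$ therefore contributes at most $12\pi BX/(\delta^3A_i)$ templates per unit time. The geometric series gives $\sum_DX\le1.28\cdot2\pi B\tau/(\delta A_i)$, and the count follows.

Choose $D$ so that $y=2\ln(\Delta/D)$ satisfies $|y|\le\delta$. By (1), $X\ge e^{-\delta/2-\delta^2}\ge e^{-1/2}$, so this $D$ is in the bank. Now choose the grid values of $t_0$, $c$ and $\omega_0$ nearest to $\bar t$, $c_u$ and $\bar\omega-c(\bar t-t_0)$, in that order. They lie in the stated ranges because

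$$|c_u|\le\pi B/\Delta,\qquad e^{\delta/2}<1.3,\qquad |c(\bar t-t_0)|\le|l|\delta^2A_i/D .$$

After division by $A_i$, the five terms of (2) are at most $e^y/2$, $e^{-y}/2$, $\delta^2e^y/2$, $\delta^2/2$ and $\delta^2/2$. Their sum is at most $\cosh\delta+\delta^2(1+e^\delta/2)\le1+2.4\delta^2$. ∎

### 4.2 Energy Taper

Define

$$\psi(w)=-\ln(1-w)-w,\qquad \Psi(a)=\int_0^a\psi(w)\,dw,\qquad I(s)=s-\ln(1+s).$$

The power series show that $\psi(w)\ge w^2/2$ and $a\psi(a)\ge3\Psi(a)$. Let

$$\rho_*(A,L)=\min_{0<a\le1}\frac{\sqrt{mA\Psi(a)}+\sqrt{mA\Psi(a)+2aL}}{a}. \tag{4}$$

This function increases in both arguments, and $\rho_*(\gamma A,\gamma L)=\sqrt\gamma\,\rho_*(A,L)$.

The expression minimized in (4) is the positive root $r$ of $ar^2/2-r\sqrt{mA\Psi(a)}=L$. It diverges as $a\to0$, and its derivative tends to $+\infty$ as $a\to1$. The minimum is therefore interior. Implicit differentiation gives, at a minimizing $a$,

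$$mA=\rho_*^2\,\frac{\Psi}{\psi^2},\qquad L=\rho_*^2\left(\frac a2-\frac\Psi\psi\right). \tag{5}$$

Here and below, $\psi$ and $\Psi$ without arguments are evaluated at this $a$.

Write $\lambda=mA/L$. By (5), $a$ stays away from 1 when $\lambda$ stays away from 0, and $a\to0$ when $\lambda\to\infty$. Equations (4) and (5) give the limits

$$\rho_*^2\sim2L\quad(\lambda\to0),\qquad \rho_*^4\sim9mAL\quad(\lambda\to\infty). \tag{6}$$

The *taper for $(A,L)$* is

$$w(h)=(a-bh)_+,\qquad b=\frac{\Psi}{A\psi}.$$

Its associated signal spectrum is $s(h)=w/(1-w)=\psi'(w)$, which satisfies $I(s)=ws-\psi(w)$. Changing variables to $w$ and using (5) in the form $m/(2b)=\rho_*^2/(2\psi)$, we obtain

$$\frac m2\int_0^\infty s\,dh=\frac{\rho_*^2}2,\qquad \frac m2\int_0^\infty hs\,dh=\frac{A\rho_*^2}2,\qquad \frac m2\int_0^\infty I(s)\,dh=L. \tag{7}$$

### 4.3 Trigger Generation

At level $i$, set

$$\ell_i=\ln(N_iMJ/R),$$

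and use the taper for $(\hat A_i,\ell_i+5)$. Since $N_i\tau\ge1$, we have $\ell_i\ge L$.

For each template let $W=w(H)$. Let $\tilde W=PWP$, where $P$ projects onto the analysis band. For each response $V'$ in the grid, form $z=V'^\dagger x$ and

$$\Lambda=\langle z,\tilde Wz\rangle+\ln\det(1-\tilde W). \tag{8}$$

The first term is the finite sum $\sum_k\sum_{j=1}^m w(2k+1)\,|\langle\varphi_k,z_j\rangle|^2$. The second does not depend on the data. An alarm is raised at $t_0$ whenever $\Lambda>\ell_i$.

## 5. Search Results

**Theorem 1.** *The search has false alarm rate at most $R$. Let $u$ be any burst with $\Delta\le\tau$, from any direction, and let $i$ be its level. Put*

$$\rho_g=\frac{\rho_*(\hat A_i,\ell_i+5)}{1-5\epsilon/4}.$$

*If $\rho\ge\rho_g$, the burst is detected with probability at least $\frac12$. If $\rho\ge r\rho_g$ with $r>1$, it is missed with probability at most $6r^2/[(r^2-1)^2L]$. Moreover,*

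$$\rho_g\le\frac1{1-5\epsilon/4}\,\rho_*\!\left(e^{7\delta^2/2}A_u,\ 5+\ln\frac{310B^2\tau MJ}{\delta^4A_u^2R}\right). \tag{9}$$

*Proof.* In noise, $z$ is white in the band, so $\mathbb Ee^\Lambda=1$. By Markov's inequality, each pair of template and response fires with probability at most $e^{-\ell_i}$. Each level therefore contributes at most $R/J$ to the alarm rate.

Now let the burst be present, with $\rho\ge r\rho_g$ and $r\ge1$. Use the template of Lemma 1 and a response with $\|V'-V\|\le\epsilon$. Write $L'=\ell_i+5$ and $\rho_*=\rho_*(\hat A_i,L')$. Put $\bar U=\rho_*^2\Psi/(2\psi)$. By (5) and $a\psi\ge3\Psi$, we have $\bar U\le L'$.

*Recovered energy.* Since $W\ge a-bH$,

$$\langle u,Wu\rangle\ge\bar w\|u\|^2,\qquad \bar w=a-\Psi/\psi\ge2a/3 .$$

The signal in $z$ is $u'=V'^\dagger Vu$, and $\|u'-u\|\le\epsilon\|u\|$. As $\|W\|\le a$,

$$\|W^{1/2}u'\|\ge(\sqrt{\bar w}-\epsilon\sqrt a)\|u\|\ge(1-5\epsilon/4)\sqrt{\bar w}\,\|u\| .$$

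Hence $G=\langle u',Wu'\rangle$ satisfies $G\ge r^2\bar w\rho_*^2/2=r^2(L'+\bar U)$.

*Mean and variance.* The mean of $\Lambda$ is $\mu=G-U$, where $U=\mathrm{tr}\,\psi(\tilde W)$. The ordered eigenvalues of $\tilde W$ do not exceed those of $W$. Also $\psi(w(h))$ is convex in $h$, so the midpoint rule gives

$$U\le m\sum_k\psi\big(w(2k+1)\big)\le\frac m2\int_0^\infty\psi(w(h))\,dh=\frac{m\Psi}{2b}=\bar U .$$

Thus $\mu\ge r^2L'$. The variance is

$$\nu=\mathrm{tr}\,\tilde W^2+2\|\tilde Wu'\|^2\le2U+2G=2\mu+4U\le6\mu .$$

Since $\mu-\ell_i\ge\mu(1-r^{-2})$, Chebyshev's inequality gives the bound for $r>1$.

*The 50% point.* It remains to show that $\Pr(\Lambda\le\mu-5)\le\frac12$. If $\nu\le25$, this follows from Cantelli's inequality.

Otherwise, diagonalize $\tilde W$. The quadratic term of (8) becomes a sum of independent variables $w|\theta+\zeta|^2$ with $0\le w<1$. The $j$th cumulant of such a variable is $(j-1)!\,w^j+j!\,w^j|\theta|^2$. The third cumulant of the sum is therefore at most $3\nu$.

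Noncentral chi-square laws are infinitely divisible. So for every $N$, the quadratic term is distributed as a sum of $N$ independent copies of some $Y\ge0$. Nonnegativity gives

$$|Y-\mathbb EY|^3\le(Y-\mathbb EY)^3+2(\mathbb EY)^3,$$

and hence $N\,\mathbb E|Y-\mathbb EY|^3\le3\nu+O(N^{-2})$. The Berry–Esseen theorem [15] bounds the distance of the standardized distribution function from the normal one, $\Phi$, by $0.56\,N\,\mathbb E|Y-\mathbb EY|^3/\nu^{3/2}$. Letting $N\to\infty$,

$$\Pr(\Lambda\le\mu-5)\le\Phi(-5/\sqrt\nu)+1.68/\sqrt\nu\le\tfrac12 .$$

The last step uses $\Phi(-y)\le\frac12-0.341y$ for $0\le y\le1$.

Finally, (9) follows from $A_u\le A_i\le e^{\delta^2}A_u$. ∎

The proof uses the response grid only through $\|u'-u\|$. A further distortion of the waveform, such as a weak long tail, therefore simply adds its relative norm to $\epsilon$.

As an example, take the two LIGO sites ($d_{\max}=10.1$ ms), $B=1000$ Hz, $\tau=0.1$ s and one false alarm per century. With $\delta=\frac14$ and $\epsilon=0.02$, we have $J=104$ and $M=1587$. Then (9) gives $\rho_{50}(A)\le\rho_*(1.245A,\,61.7)/0.975$. Inserting $a=1$, $0.9$ and $0.6$ in (4) yields, respectively,

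$$\rho_{50}(2)\le13.2,\qquad \rho_{50}(10)\le15.3,\qquad \rho_{50}(100)\le22.3 .$$

These bounds hold for every waveform, polarization and sky position. They are conservative, because the thresholds count overlapping templates as separate trials.

## 6. Sensitivity Limits

We now compare the search with all others. Throughout this section the band and network are fixed, and

$$L\to\infty,\qquad \ln(B\tau)=o(L),\qquad A_0\le A=o(B\tau), \tag{10}$$

where $A_0>1$ is a constant. No relation between $A$ and $L$ is assumed unless stated.

### 6.1 Arbitrary Searches

**Theorem 2.** *Under (10), the least $\rho_{50}(A)$ over all searches is $(1+o(1))\,\rho_*(A,L)$. More precisely, for every fixed $0<\eta<1$:*

1. *The search of section 4 with $\delta=\epsilon=1/L$, which does not depend on $A$, detects all bursts in $\mathcal S(A)$ of SNR at least $(1+\eta)\rho_*$ with probability tending uniformly to one.*
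2. *For any search, some burst in $\mathcal S(A)$ of SNR at least $(1-\eta)\rho_*$ is detected with probability tending to zero.*

We first construct band-limited bursts from Hermite modes. Any search has an interval $[t_0-2\tau,t_0+2\tau]$ in which noise produces an alarm with probability at most

$$\alpha=5R\tau=5e^{-L}.$$

Otherwise its rate would exceed $R$. Let $\mathcal D$ be the event of an alarm in this interval. Let $H$ be the template with this $t_0$ and with $\omega_0=\omega_c$, $c=0$, $\sigma^2=\tau^2/A$. Let $\chi$ be the filter equal to $\cos[(\omega-\omega_c)/2B]$ in the band and zero outside it.

**Lemma 2.** *Fix $\eta>0$. For large $L$, if $\langle v,Hv\rangle\le(1-\eta)A\|v\|^2$, then $u=\chi v$ lies in $\mathcal S(A)$ and has $|\bar t-t_0|\le\tau$. Also $\|u\|=(1-o(1))\|v\|$, uniformly in $v$.*

*Proof.* Since $1-\chi^2\le(\omega-\omega_c)^2/4B^2$,

$$\|v\|^2-\|u\|^2\le\frac{\langle v,Hv\rangle}{4B^2\sigma^2}\le\left(\frac A{2B\tau}\right)^2\|v\|^2 .$$

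The filter is a contraction, commutes with $p$, and satisfies $\|[t,\chi]\|=1/2B$. Hence

$$\langle u,Hu\rangle^{1/2}\le\langle v,Hv\rangle^{1/2}+\frac{\sqrt A}{2B\tau}\|v\| .$$

So $\langle u,Hu\rangle\le A\|u\|^2$ for large $L$, and (3) completes the proof. ∎

Detecting such a burst implies $\mathcal D$.

*Proof of Theorem 2.* With $\delta=\epsilon=1/L$, the second argument of $\rho_*$ in (9) is at most $L+o(L)$. Part 1 follows from Theorem 1 and the monotonicity and homogeneity of $\rho_*$.

For part 2, pass to subsequences on which either $\lambda\to0$ or $\lambda\ge\lambda_0>0$.

If $\lambda\to0$, take $v$ proportional to $\varphi_0$, so that Lemma 2 applies. Give the burst SNR $\rho=(1-\eta/2)\sqrt{2L}$. By the Neyman–Pearson lemma, $\Pr(\mathcal D)\le\Phi(\rho+\Phi^{-1}(\alpha))\to0$. By (6), this proves the claim.

If $\lambda\ge\lambda_0$, use the taper for $((1-\eta)A,(1-\eta)L)$. Draw $v$ with independent circular Gaussian coefficients, of variance $s_k=s(2k+1)$ on each of the $m$ copies of $\varphi_k$.

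The number of occupied modes is of order $A\to\infty$, and $a$ stays away from 1. The sums over modes are therefore Riemann sums for (7), with relative error $o(1)$:

$$m\sum_ks_k\sim(1-\eta)\frac{\rho_*^2}2,\qquad \frac{\sum_k(2k+1)s_k}{\sum_ks_k}\sim(1-\eta)A,\qquad m\sum_kI(s_k)\sim(1-\eta)L .$$

Both $\|v\|^2$ and $\langle v,Hv\rangle$ have relative variance $O(1/A)$. By Lemma 2, with probability tending to one, $u=\chi v$ lies in $\mathcal S(A)$ and has SNR at least $(1-\eta)\rho_*$.

Consider ideal data $y=v+\zeta'$, with white noise at all frequencies. The actual data can be generated from $y$ by applying the contraction $V\chi$ and adding independent Gaussian noise. Thus $\mathcal D$ defines a randomized test on $y$ of level at most $\alpha$.

Let $\Lambda_0$ be the log likelihood ratio of $y$ for the Gaussian ensemble against noise. Under the ensemble it is a sum of terms $s_k\xi-\ln(1+s_k)$, with independent unit exponential variables $\xi$. Its mean is $m\sum I(s_k)$. Its variance is $m\sum s_k^2=O(L)$, because the $s_k$ are bounded. A change of measure gives

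$$\Pr(\mathcal D)\le\Pr\big(\Lambda_0>(1-\eta/2)L\big)+\alpha e^{(1-\eta/2)L}\to0 .$$

Some admissible realization of $u$ therefore has vanishing detection probability. ∎

### 6.2 Excess-Power Banks

An *excess-power search* attaches a time and a threshold to each member of a fixed bank of finite-dimensional real subspaces of the network data. It raises an alarm whenever the energy in a subspace exceeds its threshold. We allow arbitrary subspaces and thresholds, with at most $e^{o(L)}$ subspaces in any interval of length $4\tau$.

This class includes the window scan of [4], the sine-Gaussian and chirplet banks of [7, 8], and their coherent versions. It also includes flat windows of any size on our own ellipses.

For $n>0$, define $e(n)$ by $nI(e(n)/n)=L$. Legendre duality gives

$$e(n)=\min_{0<w<1}\frac{L+n\psi(w)}{w},$$

so $e$ is increasing and concave. Also

$$e(n)\ge L,\qquad e(n)\ge\sqrt{2nL}+\tfrac23L. \tag{11}$$

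The second bound follows from $I(r+r^2/3)\le r^2/2$, which is checked by differentiation. Define $\rho_E(A,L)$ by

$$\int_0^\infty\left(1-\frac{2e(n)}{\rho_E^2}\right)_+dn=\frac{mA}2. \tag{12}$$

Like $\rho_*^2$, the quantity $\rho_E^2$ is homogeneous of degree one in $(A,L)$.

**Theorem 3.** *Assume (10) and $\lambda\ge\lambda_0>0$. Every excess-power search has $\rho_{50}(A)\ge(1-o(1))\rho_E(A,L)$. For every $\lambda>0$,*

$$\rho_E>\rho_*\qquad\text{and}\qquad\left(\rho_E^2-\tfrac43L\right)^3\ge12\,mAL\,\rho_E^2. \tag{13}$$

*Proof.* Fix a small $\eta>0$. Set $L'=(1-\eta)L$ and $E'=(1-\eta)\rho_E^2/2$, and let $e'$ be the function $e$ with $L'$ in place of $L$.

*Thresholds.* In noise, the energy in a subspace of real dimension $2n$ has the Gamma law of shape $n\ge\frac12$. Stirling's bound $\Gamma(n+1)\le3\sqrt n\,n^n\exp(-n)$ shows that its density at $y\ge n$ is at least

$$\frac{\sqrt n}{3y}\exp\big[-nI(y/n-1)\big].$$

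Integrate from $n+(1-\eta)e'(n)$ to $n+e'(n)$, and use $3\sqrt n\,e'(n)\ge n+e'(n)$. The resulting probability is at least $(\eta/9)\exp(-L')$, which exceeds $\alpha$ for large $L$. Every subspace contributing to $\mathcal D$ therefore has threshold at least $n+(1-\eta)e'(n)$.

*Signals.* For a large constant $K$, define the concave function

$$F(n)=(1-2\eta)\min\{Kn,\ e'(n),\ E'\},\qquad F(0)=0,$$

and write $F_\infty=(1-2\eta)E'$. Number the modes of $H$ as $q=1,2,\dots$, in order of their eigenvalues $\hat h_q\le1+2(q-1)/m$. Draw $v$ with independent circular Gaussian coefficients of variance $s_q=F(q)-F(q-1)$. These variances are nonincreasing and at most $K$.

We have $Kn\ge e'(n)$ for $n\ge L'/I(K)$. Summation by parts and (12) then give

$$\frac{\sum_q\hat h_qs_q}{F_\infty}\le1+\frac2m\int_0^\infty\left(1-\frac{F(n)}{F_\infty}\right)dn\le1+(1-\eta)A+\frac{2L'}{mI(K)} .$$

This is at most $(1-\eta/2)A$ when $K$ and $L$ are large.

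The variance of $\|v\|^2$ is at most $KF_\infty$. Since $\hat h_qs_q\le2qs_q\le2F_\infty$, the variance of $\langle v,Hv\rangle$ is at most $2AF_\infty^2$. By Chebyshev's inequality and Lemma 2, with probability tending to one, $\chi v$ lies in $\mathcal S(A)$ and has squared SNR at least $(1-3\eta)\rho_E^2$.

*Efficiency.* Under this ensemble, the energy in a subspace of real dimension $2n$ is distributed as $\frac12\sum_{j=1}^{2n}(1+\gamma_j)g_j^2$, with independent standard normal $g_j$. Here $0\le\gamma_j\le K$. Ky Fan's maximum principle and the concavity of $F$ give $\frac12\sum\gamma_j\le F(n)$. The threshold thus exceeds the mean energy by at least $\eta e'(n)$.

The weighted chi-square inequality [16, Lemma 1] states that, for $a_j\ge0$, the sum $\sum a_j(g_j^2-1)$ exceeds $2\|a\|_2\sqrt y+2\|a\|_\infty y$ with probability at most $\exp(-y)$. In our case this deviation is at most $(1+K)(\sqrt{2ny}+y)$. By (11), it is at most $\eta e'(n)$ for

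$$y=\frac{\eta^2L'}{4(1+K)^2}.$$

A union bound over $e^{o(L)}$ subspaces gives $\Pr(\mathcal D)\to0$. As $\eta$ is arbitrary, the first claim follows.

*Comparison.* Let $E_*=\rho_*^2/2$ and $F_*(n)=\int_0^ns(2n'/m)\,dn'$, with the spectrum of the taper for $(A,L)$. By (7),

$$F_*(\infty)=E_*,\qquad \int_0^\infty(E_*-F_*)\,dn=\frac{mAE_*}2 .$$

Jensen's inequality and (7) give $nI(F_*(n)/n)\le L$. Hence $F_*(n)\le e(n)$, with strict inequality wherever $F_*(n)<E_*$. It follows that $\int(E_*-e)_+\,dn<mAE_*/2$, so $\rho_E>\rho_*$. Substituting the second bound of (11) into (12) gives the cubic inequality. ∎

Table 1 evaluates (5) and the cubic bound in (13). For large areas, excess power needs $\rho^4\gtrsim12mAL$, whereas the optimum is $9mAL$. The ratio of guaranteed volumes is then at least $(4/3)^{3/4}$.

**Table 1.** Asymptotic sensitivity of the tapered search and a lower bound for every excess-power search.

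| $a$ | $mA/L$ | $\rho_*/\sqrt L$ | Lower bound on $\rho_E/\sqrt L$ | Volume ratio, at least |
|---|---|---|---|---|
| 0.9 | 0.515 | 1.956 | 2.079 | 1.20 |
| 0.7 | 2.25 | 2.470 | 2.665 | 1.25 |
| 0.5 | 7.41 | 3.118 | 3.372 | 1.26 |
| 0.3 | 29.6 | 4.226 | 4.563 | 1.25 |
| $\to0$ | $\to\infty$ | $(9\lambda)^{1/4}$ | $(12\lambda)^{1/4}$ | 1.24 |

### 6.3 Pixel Searches

Waveburst, as used in S3, selects clusters from the data, so Theorem 3 does not apply to it. We treat such methods separately.

A *pixel rule* applies fixed time shifts to the real whitened streams and expands them in a real orthonormal system $\{f_q\}$ with independent unit noise coefficients. Its output must be unchanged when any set of pixels is reversed in sign in all detectors. We assume

$$\|f_q\|_1\|\tilde f_q\|_1\le\kappa,$$

where the tilde denotes the Fourier transform. This localization bound is invariant under translation and dilation.

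A *pixel search* is a union of $e^{o(L)}$ such rules, which may use different resolutions and delays. The definition allows any ranking and clustering of pixel energies, and any use of cross-products between detectors within a pixel. It describes the structure of the S3 trigger stage, which analyzes each resolution separately. It does not cover later stages that use relative phases between pixels or combine resolutions jointly.

**Theorem 4.** *There are an absolute constant $c_1>0$ and a waveform in $\mathcal S(1.14)$ with the following property. Under (10), for every pixel search there is an arrival time at which the waveform is detected with vanishing probability whenever*

$$\rho^4\le c_1L\sqrt{B\tau}/\kappa .$$

*Proof.* In one stream, take a waveform $u$ centered at $t_0$, with spectrum proportional to $\chi(\omega)e^{i\beta(\omega-\omega_c)^2/2}$. Direct integration gives

$$\Omega^2=(\pi^2/3-2)B^2,\qquad \Delta^2=\frac1{4B^2}+\beta^2\Omega^2,\qquad A_u=\sqrt{\pi^2/3-2}<1.14 .$$

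Choose $\beta$ so that $\Delta=\tau$. Then $\beta$ is of order $\tau/B$.

Below, $C$ denotes absolute constants. We have $\|\tilde u\|_\infty^2\le C\rho^2/B$. Van der Corput's second-derivative estimate gives $\|u\|_\infty^2\le C\rho^2/(\beta B)\le C\rho^2/\tau$. Bounding an overlap once in time and once in frequency,

$$|\langle f_q,u\rangle|^2\le\|u\|_\infty\|f_q\|_1\,\|\tilde u\|_\infty\|\tilde f_q\|_1\le C\kappa\rho^2/\sqrt{B\tau}.$$

This bound is unaffected by time shifts. The vectors $\theta_q$ of signal coefficients across detectors therefore satisfy $\sum_q|\theta_q|^4\le C\kappa\rho^4/\sqrt{B\tau}$. This is at most $L$ if $c_1$ is small.

Giving the $\theta_q$ independent random signs does not change the efficiency of a pixel rule. In noise, the likelihood ratio of that mixture has second moment

$$\prod_q\cosh|\theta_q|^2\le\exp\Big(\tfrac12\sum_q|\theta_q|^4\Big)\le e^{L/2}.$$

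By the Cauchy–Schwarz inequality, each rule detects the burst with probability at most $\sqrt\alpha\,e^{L/4}=\sqrt5\,e^{-L/4}$. A union bound over the rules completes the proof. ∎

The tapered search detects this burst at $\rho\sim\sqrt{2L}$. Its amplitude advantage is therefore at least a constant times $(B\tau/\kappa^2L^2)^{1/8}$, which is unbounded under (10). Chirplet banks avoid this particular loss, but they remain subject to Theorem 3.

## 7. Conclusions

The S3 search supported its sensitivity to bursts of area 1–100 with a finite set of injections. In Gaussian noise, equation (9) gives a guarantee for every waveform, and equation (4) is asymptotically the best guarantee that any search can give. The tapered search attains it without knowing the area, arrival time, frequency, sweep rate or direction.

Excess power, although optimal for a known window, is strictly suboptimal on this class once the area is comparable to $L$. Searches that treat each pixel resolution separately and discard phases between pixels can lose an unbounded factor. The tapered search can also run alongside an existing one. Sharing the false alarm budget equally adds only $\ln2$ to $L$.

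Optimality and the gains in table 1 are leading-order statements. In the example of section 5, $L=24.2$ while the thresholds approach 57, so the table is not a forecast for an observing run. The strict gaps have not been proved for complete multi-resolution pipelines such as [2], although Theorem 2 bounds those pipelines too. Applying the search to detector data would require the rejection of noise transients and a measured background.
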